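# A uniform Pisot theorem for linear recurrences over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b$ be an exponential polynomial over a function field of characteristic zero. We prove that the set of $n$ for which $b(n)$ is a $d$-th power is a union of single integers and arithmetic progressions, whose number is bounded in terms of the order of $b$ and the genus alone. This proves the function-field Pisot conjecture of Guo, Sun and Wang without their hypothesis on the roots, in a uniform form. We extend the result to arbitrary monic polynomial equations.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $K=k(C)$, where $C$ is a smooth projective curve of genus $g$. An *exponential polynomial* over $K$ is a sequence
$$b(n)=\sum_i B_i(n)\beta_i^n\qquad(n\in\mathbb Z),$$
with distinct *roots* $\beta_i\in K^*$ and nonzero polynomials $B_i$ over $K$. Its *order* is $\sum(1+\deg B_i)$. Let $\Gamma$ be the group generated by the roots. A *progression* is a set $n_0+q\mathbb Z$ with $q\ge0$, so a single integer counts as a progression.

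### Previous results

Over number fields, Zannier [Z] proved Pisot's $d$-th root conjecture, and Ferretti and Zannier [FZ] extended it to polynomial equations. Both assume solvability for all large $n$.

Over $K$, the most general result I know is due to Guo, Sun and Wang [GSW, Theorem 2]. It says that if $\Gamma\cap k^*=\{1\}$ and $b(n)$ is a $d$-th power for infinitely many $n\in\mathbb N$, then $b=Ra^d$, where $R$ is a polynomial over $k$ and $a$ is an exponential polynomial over $\overline K$. They indicate extensions to finite $\Gamma\cap k^*$, and to cyclic $\Gamma\cap k^*$ when all $B_i$ have degree zero. They add that "it seems difficult to further relax the hypothesis on $\Gamma$".

Their estimates, like the later ones in [GNSW], apply only beyond a threshold depending on heights. The results of [FK] and [FH] assume a dominant root and have constants depending on the sequence.

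Bounds independent of heights were known when $b(n)$ is a polynomial in $n$. This is Büchi's problem over function fields; see Vojta [V], Pasten [P] and Pasten–Wang [PW].

### New results

**Theorem 1.** There is an effectively computable $M=M(t,g)$ such that the following holds for every $d\ge2$ and every exponential polynomial $b$ over $K$ of order at most $t$.

**(a)** The set of $n\in\mathbb Z$ for which $b(n)$ is a $d$-th power in $K$ is a union of at most $M$ progressions. On each infinite one,
$$b(n_0+qm)=c(m)a(m)^d\qquad(m\in\mathbb Z),\tag{1}$$
with exponential polynomials $c$ over $k$ and $a$ over $K$.

**(b)** If $\Gamma$ is torsion-free and $b(n)$ is a $d$-th power for more than $M$ integers $n$, then
$$b(n)=\alpha\beta^n c(n)a(n)^d\qquad(n\in\mathbb Z).$$
Here $\alpha\in K^*$, $\beta\in\Gamma$, $c$ is an exponential polynomial over $k$ with roots in $\Gamma\cap k^*$, and $a$ is one over $K$ with roots in $\Gamma$.

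Absorbing $d$-th roots of $\alpha$ and $\beta$ into $a$ recovers [GSW, Theorem 2] when $\Gamma\cap k^*=\{1\}$. Theorem 1 removes that hypothesis. It also replaces "infinitely many" by a number independent of the coefficients, the roots, $d$ and $k$.

The bound must depend on both $t$ and $g$:

- Over $k(T)$, the sequence $1+T\prod_{j=1}^{t-1}(n-j)$ is a square for exactly $t-1$ values of $n$.
- Over $k(T,\sqrt{T-1},\dots,\sqrt{T-N})$, the sequence $T-n$ is a square for exactly $N$ values of $n$.

The example $1+(1-(-1)^n)nT$ shows that (b) needs torsion-freeness.

**Theorem 2.** Let $f_n(Y)=Y^d+b_1(n)Y^{d-1}+\dots+b_d(n)$, where the $b_i$ are exponential polynomials over $K$ of order at most $t$. There is an effectively computable $M'=M'(t,d,g)$ with the following properties.

**(a)** The set of $n$ for which $f_n$ has a root in $K$ is a union of at most $M'$ progressions. For each infinite one there are finitely many $a_j,\alpha_j\in K^*$ and functions $c_j:\mathbb Z\to k$ such that $\sum_j c_j(m)a_j\alpha_j^m$ is a root of $f_{n_0+qm}$ for all $m$.

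**(b)** The set of $n$ for which $f_n$ is reducible over $K$ is a union of at most $M'$ progressions.

**Corollary 3.** Theorem 1(b) holds over every finitely generated extension $K/k$, with a bound depending only on $t$ and $K$. For $K=k(T_1,\dots,T_l)$ one may take $M(t,0)$.

The constants are very large. In Büchi's case the bounds of [PW] are numerically much better.

### Method

Proposition 7 shows that, for most $n$, almost all zeros of a squarefree polynomial evaluated along the recurrence are simple. For large $n$ we adapt the derivation argument of Corvaja–Zannier [CZ] and the gcd method of Levin [L] and [GSW], with Steinmetz's device for moving coefficients. The remaining range of $n$ can be arbitrarily long, and we treat it by an interpolation argument with vector bundles. Proposition 8 shows that a rational point on a ramified cover forces many multiple zeros. The induction on small multiplicative relations is in the spirit of [FMZ].

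Besides standard algebraic geometry, we use three published results.

- **Schmidt's theorem** ([S], improved in [AV]). In characteristic zero, the zero set of an exponential polynomial of order at most $t$ is a union of progressions whose number is explicitly bounded in terms of $t$.
- **Fujita's theorem** ([F]; see also [BHPV, Ch. III]). Let $\pi:\mathcal S\to C$ be a surjective morphism with connected fibres from a smooth projective surface. Then $R^1\pi_*\mathcal O_{\mathcal S}$ is a vector bundle whose dual $\pi_*\omega_{\mathcal S/C}$ is nef. So all its subsheaves have degree at most $0$.
- **Fundamental groups** [SGA1, XIII.4.6]. For smooth varieties over $k$, the étale fundamental group commutes with products and is invariant under extension to a larger algebraically closed field.

The last two are needed only for Theorem 2.

## 2. Notation and a reduction

**Heights.** For a nonzero vector or Laurent polynomial $F$ over $K$, let $v_p(F)$ be the least order of its coefficients at $p\in C$. Put $h(F)=-\sum_pv_p(F)$. This is a nonnegative integer, and it vanishes exactly when $F$ is proportional to one defined over $k$. By Gauss's lemma, $v_p$ and $h$ are additive on products of polynomials. So $v_p$ extends to rational functions, as the *Gauss valuation*.

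For $a\in K$ put $\|a\|=h(1,a)$. A nonzero $a$ has at most $2\|a\|$ zeros and poles. A ratio of two nonzero coefficients of $F$ has $\|\cdot\|\le h(F)$.

**Frames.** A *frame of type* $(s,r)$ is a pair $\gamma\in(k^*)^s$, $u\in(K^*)^r$. Put
$$\mathcal R=K[z_0,z_1^{\pm1},\dots,z_s^{\pm1},x_1^{\pm1},\dots,x_r^{\pm1}],\qquad \zeta_n=(n,\gamma^n),\qquad P_n=(\zeta_n,u^n).$$
Write $|e|$ for the $\ell^1$-norm of an exponent vector. The degree of an element of $\mathcal R$ is the largest $|e|$ occurring in it. An exponential polynomial of order at most $t$ equals $\Phi(P_n)$, where $s=0$, $u=(\beta_i)$, and $\Phi=\sum B_i(z_0)x_i$ has degree at most $t$.

*Bounded* and $O(\cdot)$ refer to effective bounds in terms of $s,r,g$, the degrees of the given polynomials, and any parameters explicitly named. A nonzero element of bounded degree has boundedly many irreducible factors, counted with multiplicity. Each has bounded degree up to a unit.

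We use three definitions.

- The tuple $u$ is *$L$-free* if $u^e\notin k$ whenever $0<|e|\le L$.
- A set $\mathcal N\subset\mathbb Z$ is *$L$-sparse* if some nonzero polynomial over $K$ of degree at most $L$ vanishes at $P_n$ for all $n\in\mathcal N$. It is *sparse* if this holds with bounded $L$. Sets of bounded size are sparse, and so are unions of boundedly many sparse sets.
- An irreducible element of $\mathcal R$ is *fixed* if it is associate to an element of $k[z]$. Otherwise it is *moving*.

We also use two operations. To *restrict* to $n_0+q\mathbb Z$, with $q\ge1$, replace the frame by $(\gamma^q,u^q)$ and $\Phi$ by
$$\Phi(n_0+qz_0,\gamma_1^{n_0}z_1,\dots,\gamma_s^{n_0}z_s,u^{n_0}x).$$
This preserves degrees. For $q=1$ we call it a *shift*.

A *monomial change* is a unimodular substitution with bounded exponents in the $x_i$, or in $z_1,\dots,z_s$, together with the corresponding change of frame. It leaves the sequences unchanged, and it changes degrees and the parameters $L$ only by bounded factors.

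A *problem* is a frame together with either $\Phi\in\mathcal R$ (for Theorem 1) or a monic $\Psi\in\mathcal R[Y]$ (for Theorem 2). Its *solutions* are the $n$ for which $\Phi(P_n)$ is a $d$-th power, respectively $\Psi(P_n,Y)$ has a root in $K$.

A progression of solutions is *good* if it is a single integer or if the formula in part (a) of the relevant theorem holds on it. For Theorem 1 we keep all frame coordinates in $\Gamma$. We also require in (1) that the roots of $c$, and the $d$-th powers of the roots of $a$, lie in $\Gamma$. A good progression of a restricted problem gives one of the original problem.

**Lemma 4.** Suppose that for each type and degree bound there is an effective $L$ with this property: whenever $u$ is $L$-free, the solution set is the union of an $L$-sparse set and at most $L$ good progressions. Then the solution set of every problem is a union of boundedly many good progressions.

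*Proof.* We use induction on $s+2r$. There are two ways to lower this number.

(i) Suppose $u^e\in k^*$ for a bounded $e\neq0$. Since $k$ is algebraically closed, we may take $e$ primitive. After a monomial change, $u_r\in k^*$. Rename $x_r$ as $z_{s+1}$.

(ii) Suppose $\gamma^e=1$ for a bounded $e\ne0$. After a monomial change, $\gamma_s$ has bounded finite order $q$. Restrict to each class modulo $q$ and set $z_s=1$.

By (i) we may assume that $u$ is $L$-free. The sparse part of the solution set lies in the zero set of $\Theta(P_n)$ for some $\Theta\ne0$ of degree at most $L$. By Schmidt's theorem this zero set is a union of boundedly many progressions. It suffices to treat the problem restricted to each infinite one.

After restriction, a nonzero polynomial of degree at most $L$ vanishes at every $P_m$. The sequences $m^j\beta^m$ are linearly independent. Hence the new frame satisfies a nontrivial relation $\gamma^eu^{e'}=1$ with $|e|+|e'|\le2L$, and (i) or (ii) applies. ∎

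## 3. Wronskian lemmas

The first lemma is the classical Wronskian argument; compare [BM].

**Lemma 5.** Let $S\subset C$ be finite and put $\chi^+=\max(0,2g-2+|S|)$. Let $\varphi_1,\dots,\varphi_J$ be $S$-units that are linearly independent over $k$.

**(a)** If $y=\sum c_i\varphi_i$ with all $c_i\in k^*$, then
$$\sum_{p\in S}\big(v_p(y)-\min_iv_p(\varphi_i)\big)\le\tbinom J2\chi^+.$$

**(b)** If $U$ is a subspace of codimension $\kappa<J$ in their $k$-span, then
$$\sum_{p\notin S}\min_{y\in U}v_p(y)\le\frac{\kappa}{J-\kappa}\,h(\varphi_1^{-1},\dots,\varphi_J^{-1})+J\chi^+.$$

*Proof.* The Wronskian of linearly independent $y_1,\dots,y_j$ is a nonzero rational section of $\Omega_C^{\otimes j(j-1)/2}$. So its orders sum to $\binom j2(2g-2)$. Its order at $p$ is at least $\sum v_p(y_i)-\binom j2$, and also at least $j\min v_p(y_i)$.

For (a), take the Wronskian of all the $\varphi_i$. At $p\in S$, replace a $\varphi_i$ of least order by $y$ and use the first bound. Use the second bound outside $S$. Then sum over $p$, noting that $\sum_{p\in S}v_p(\varphi_i)=0$.

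For (b), the Wronskian of a basis of $U$ is a $k$-linear combination of Wronskians of $J-\kappa$ of the $\varphi_i$. Its order at $p\in S$ is therefore at least
$$\sum_iv_p(\varphi_i)-\kappa\max_iv_p(\varphi_i)-\tbinom{J-\kappa}2.$$
Use the second bound outside $S$, and sum over $p$. ∎

**Lemma 6.** Let $\theta_1,\dots,\theta_l\in K$ be linearly independent over $k$. Let $y_1,\dots,y_q\in K^*$ be distinct modulo $k^*$. Then the $lq$ functions $\theta_iy_j^n$ are linearly independent over $k$ for all but at most $\binom{lq}2$ integers $n$.

*Proof.* Their Wronskian is $\prod_jy_j^{ln}$ times a polynomial in $n$ of degree at most $\binom{lq}2$. So it suffices to prove independence for one $n$.

Fix $S$ such that all $\theta_i$ and $y_j$ are $S$-units. A minimal relation $\varphi_0=\sum_{i=1}^Jc_i\varphi_i$ among our functions involves two different $y_j$. Hence $h(\varphi_0,\dots,\varphi_J)$ is at least $|n|$ minus a constant. But this height equals $h(\varphi_1,\dots,\varphi_J)$, which Lemma 5(a) bounds independently of $n$. So there is no relation for large $n$. ∎

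## 4. Almost all zeros are simple

For $0\ne F\in\mathcal R$ put $F_n=F(z,u^nx)$ and $H(n)=h(F_n)$. If $F(P_n)\ne0$ and $S\subset C$ is finite, put
$$\mu_p(n)=v_p(F(P_n))-v_p(F_n),\qquad \rho_S(n)=\sum_{p\in S\ \text{or}\ \mu_p(n)\ge2}\mu_p(n).$$
Since $F(P_n)=F_n(\zeta_n,1,\dots,1)$, we have $\mu_p(n)\ge0$. Moreover $\sum_p\mu_p(n)=H(n)$. These quantities are unchanged by monomial changes and by multiplying $F$ by a unit. A shift only reindexes them.

Let $E$ be the set of $x$-exponents occurring in $F$. Call $F$ *adapted* if, for some $r'\le r$, it involves only $z,x_1,\dots,x_{r'}$ and $E-E$ spans $\mathbb Q^{r'}$. A monomial change and multiplication by a monomial make any $F$ adapted.

For adapted $F$ put $\eta=\max_{i\le r'}\|u_i\|$, with $\eta=0$ if $r'=0$. Let $S_0$ be the set of zeros and poles of $u_1,\dots,u_{r'}$. Thus $|S_0|\le2r\eta$.

**Proposition 7.** Let $F$ be adapted, of degree at most $D$, and a nonempty product of pairwise non-associate moving irreducibles. Let $\lambda\ge1$ and $0<\varepsilon\le1$. There is an effective $L=L(s,r,D,g,\lambda,\varepsilon)$ such that, if $u$ is $L$-free and $S\subset C$ is finite, then
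$$\mathcal N=\{n:\ F(P_n)\ne0,\quad |S|\le\lambda(H(n)+\eta),\quad \rho_S(n)\ge\varepsilon H(n)\}$$
is $L$-sparse.

*Proof.* Discard the unused variables, so that $r'=r$. After multiplying by a monomial and enlarging $D$, we may assume that $F$ is a polynomial divisible by no variable.

Assume $\mathcal N\neq\emptyset$. Shift so that $0\in\mathcal N$ and $H(0)\le H(n)$ for all $n\in\mathcal N$. Scale $F$ so that one coefficient is $1$. Put
$$W=H(0)+\eta.$$
Then $W\ge1$: if $r>0$ then $\eta\ge1$, and if $r=0$ then $h(F)\ge1$ because the factors are moving.

By Riemann–Roch, choose $\tau\in K\setminus k$ with $\|\tau\|\le g+1$, and put $\partial=\mathrm d/\mathrm d\tau$. Then $\|\partial a\|\le2\|a\|+O(1)$. Let $\partial$ act on coefficients, and define a derivation of $K[z,x]$ by
$$\mathcal D=\partial+z_0\sum_i\frac{\partial u_i}{u_i}\,x_i\frac{\partial}{\partial x_i}.$$
It satisfies $(\mathcal DF)(P_n)=\partial(F(P_n))$. All coefficients of $F$ and $\mathcal DF$ have $\|\cdot\|=O(W)$.

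Keeping $\mathcal N$ fixed, enlarge $S$ to contain the zeros and poles of these nonzero coefficients, of the $u_i$, and of $\mathrm d\tau$. Then $|S|=O(W)$, and still $\rho_S(n)\ge\varepsilon H(n)$ on $\mathcal N$. For $p\notin S$ we now have $\mu_p(n)=v_p(F(P_n))$.

**Step 1: $F$ and $\mathcal DF$ are coprime.**

Otherwise, since $F$ is squarefree, some irreducible factor $G=\sum_eG_e(z)x^e$ divides $\mathcal DG$. Comparing degrees in each variable gives $\mathcal DG=(\alpha+\beta z_0)G$ with $\alpha,\beta\in K$. Thus
$$\partial G_e=\Big(\alpha+\Big(\beta-\frac{\partial u^e}{u^e}\Big)z_0\Big)G_e.$$
Comparing degrees in $z_0$ gives $\partial u^e/u^e=\beta$ whenever $G_e\ne0$. If $u$ is $2D$-free, only one $e$ can occur. Then $\partial G_e=\alpha G_e$, so the ratios of the coefficients of $G_e$ lie in $k$. Hence $G$ is fixed, a contradiction.

**Step 2: outside a sparse set, every $n\in\mathcal N$ satisfies $|n|\eta\le M_0W$, with $M_0$ bounded.**

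We may assume $r\ge1$. Put $T=|n|\eta$. For $e,e'\in E$, comparing two coefficients of $F_n$ and of $F$ gives
$$\|u^{n(e-e')}\|\le H(n)+H(0)\le2H(n).$$
Since $E-E$ spans $\mathbb Q^r$, Cramer's rule gives a bounded $c_1$ with
$$T\le c_1H(n).\tag{2}$$

Let $m\ge2D$ be a large integer, to be chosen below. The constants $c_i$ will not depend on $m$, while those in $O_m$ may.

Let $\Lambda_j$ be the $k$-span of the products of $j$ nonzero coefficients of $F$ and $\mathcal DF$. These spaces increase with $j$, and $\dim\Lambda_j\le(j+1)^{O(1)}$. So there is $j\ge1$ with $j=O_m(1)$ and
$$\dim\Lambda_j\ge(1-m^{-2})\dim\Lambda_{j+1}.$$
Choose a basis $\theta_1,\dots,\theta_l$ of $\Lambda_{j+1}$ consisting of such products. The $\theta_i$ are $S$-units with $\|\theta_i\|=O_m(W)$.

Put $f=F(\zeta_n,x)$ and $f^*=(\mathcal DF)(\zeta_n,x)$. Their coefficients lie in $\Lambda_1$. Outside an $O_m(1)$-sparse set of $n$, the following hold.

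1. Every $e\in E$ occurs in $f$.
2. The polynomials $f$ and $f^*$ are coprime in $K[x]$.
3. The functions $\theta_iu^{ne}$, with $e\in\mathbb Z_{\ge0}^r$ and $|e|\le m$, are linearly independent over $k$.

Property 1 fails only where one of boundedly many nonzero polynomials in $z$ vanishes. For property 2, Step 1 and resultants give, for each $i$, a nonzero $R_i\in(F,\mathcal DF)$ of bounded degree that does not involve $x_i$. If every $R_i(P_n)\ne0$, a common factor of $f$ and $f^*$ involves no $x_i$. Property 3 follows from Lemma 6 if $u$ is $2m$-free.

*Places in $S$.* Expand $F(P_n)=f(u^n)$ in the functions of property 3. The exponents that occur are exactly those in $E$. Both $v_p(F_n)$ and the least order of the occurring functions differ from $\min_{e\in E}v_p(u^{ne})$ by amounts whose absolute values sum, over all $p$, to $O_m(W)$. So Lemma 5(a) gives
$$\sum_{p\in S}\mu_p(n)=O_m(W).\tag{3}$$

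*Places outside $S$.* Put $D_0=\deg f\ge\deg f^*$ and $N_i=\binom{i+r}r$. By coprimality, the polynomials $x^ef$ and $x^ef^*$, with $e\in\mathbb Z_{\ge0}^r$ and $|e|\le m-D_0$, span a $K$-space of dimension
$$2N_{m-D_0}-N_{m-2D_0}\ge(1-c_2m^{-2})N_m.$$
Choose a basis from among them, form all $\Lambda_j$-linear combinations of it, and evaluate at $u^n$. By property 3, evaluation is injective on these combinations. We obtain a subspace $U$ of the span of the $J=lN_m$ functions $\theta_iu^{ne}$. Its codimension is at most $(c_2+1)m^{-2}J$, which is at most $J/2$ for large $m$.

For $p\notin S$, both $f(u^n)$ and its derivative $f^*(u^n)$ have order at least $\max(0,\mu_p(n)-1)$. Hence so does every element of $U$. The vector of the inverses of the $\theta_iu^{ne}$ has height at most $rmT+O_m(W)$. Lemma 5(b), together with (3) and the inequality $\mu\le2(\mu-1)$ for $\mu\ge2$, gives
$$\rho_S(n)\le c_3T/m+O_m(W).$$
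On the other hand, $\rho_S(n)\ge\varepsilon T/c_1$ by (2). Choosing $m\ge2c_1c_3/\varepsilon$ completes Step 2.

**Step 3: the $n\in\mathcal N$ with $|n|\eta\le M_0W$ form a sparse set.**

Let $m>D$ be a new large integer, and put $\delta=\varepsilon/(4(m+D)(r+1))$. If $\eta>\delta H(0)$, then $|n|\le M_0(1+1/\delta)$ and we are done.

Otherwise $1\le W\le2H(0)$. The range is then covered by $O_m(1)$ intervals $I$ such that $|n-n'|\eta\le\delta H(0)$ for all $n,n'\in I$. If $\eta=0$, take $I=\mathbb Z$.

Fix such an $I$ meeting $\mathcal N$. Shift a point of $I\cap\mathcal N$ to $0$, and write $H=h(F)$ for the shifted polynomial. This $H$ is at least the previous $H(0)$, and Step 1 still applies. There is a bounded $c_4$, independent of $m$, such that for $n\in I$
$$\chi:=2g-2+|S|\le c_4H,\qquad |n|\eta\le\delta H,\qquad H(n)\le H+rD\delta H.$$

For $n\in I\cap\mathcal N$, let $Z_n$ be the set of zeros of $F(P_n)$ outside $S$. Then
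$$|Z_n|\le H(n)-\tfrac12\rho_S(n)\le(1-\varepsilon/2)H(n).$$
Let $\Delta_n$ be the sum of the polar divisors of the $u_i^n$, and put $\mathcal L_n=\Omega_C(S+Z_n+m\Delta_n)$. By the choice of $\delta$,
$$\deg\mathcal L_n\le\chi+(1-\varepsilon/4)H.\tag{4}$$

Let $\mathcal P_m$ be the space of polynomials in $K[z,x]$ of degree at most $m$, and let $N=\dim\mathcal P_m$. Consider the vector bundle
$$\mathcal E=\mathcal O_C^{N}\oplus\Omega_C(S)^{N},\qquad\deg\mathcal E=N\chi.$$
Using coefficients, identify its generic fibre with the pairs $(A,B\,\mathrm d\tau)$, where $A,B\in\mathcal P_m$. Define
$$\ell_n(A,B\,\mathrm d\tau)=B(P_n)\,\mathrm d\tau-A(P_n)\,\mathrm d\log F(P_n)=\frac{(BF-A\,\mathcal DF)(P_n)}{F(P_n)}\,\mathrm d\tau .$$
The logarithmic differential has only simple poles, and they lie in $S\cup Z_n$. So $\ell_n$ is a morphism $\mathcal E\to\mathcal L_n$.

Suppose that $I\cap\mathcal N$ is not $(m+D+1)$-sparse. Then the common kernel $\mathcal K$ of the $\ell_n$ is defined generically by $BF=A\,\mathcal DF$. By Step 1 its generic fibre is
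$$\{(GF,\ G\,\mathcal DF\,\mathrm d\tau):G\in\mathcal P_{m-D'}\},\qquad D'=\max(\deg F,\deg\mathcal DF)\le D+1.$$
Its rank is $\kappa=\dim\mathcal P_{m-D'}$. By Gauss's lemma, a section of $\mathcal K$ regular at $p$ has $v_p(G)\ge-v_p(F)$. So $\mathcal K$ embeds in $\mathcal O_C(\sum_pv_p(F)p)^{\oplus\kappa}$, and
$$\deg\mathcal K\le-\kappa H.$$

Choose $2N-\kappa$ of the $\ell_n$ that cut out $\mathcal K$. They embed $\mathcal E/\mathcal K$ in a direct sum of bundles $\mathcal L_n$ of the same rank. Comparing degrees and using (4),
$$N\chi+\kappa H\le(2N-\kappa)\big(\chi+(1-\varepsilon/4)H\big).$$
Hence
$$\frac\kappa N\le c_4\Big(1-\frac\kappa N\Big)+\Big(2-\frac\kappa N\Big)\Big(1-\frac\varepsilon4\Big).$$
Since $\kappa/N\to1$ as $m\to\infty$, this is false for a suitable bounded $m$. So each $I\cap\mathcal N$ is sparse. ∎

## 5. Proofs of Theorem 1 and Corollary 3

### Theorem 1(a)

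We verify the hypothesis of Lemma 4 with bounds independent of $d$. The case $\Phi=0$ is trivial. Otherwise discard the sparse set where $\Phi(P_n)=0$, and let $\mathcal N$ be the set of remaining solutions.

*Case 1: every moving factor of $\Phi$ has multiplicity divisible by $d$.*

Then $\Phi=\alpha x^ec(z)G^d$, with $\alpha\in K^*$ and $c$ defined over $k$. So $\mathcal N$ lies in the set $\{n:\alpha u^{ne}\in K^{*d}\}$, which is empty or an infinite progression $n_0+q\mathbb Z$. In the latter case write $\alpha u^{n_0e}=\alpha_1^d$ and $u^{qe}=\omega^d$ in $K$. Taking $a(m)=\alpha_1\omega^mG(P_{n_0+qm})$ shows that this progression is good.

*Case 2: some moving factor has multiplicity $e_1$ with $d\nmid e_1$.*

We show that $\mathcal N$ is sparse. Replace $d$ by its least positive divisor that does not divide $e_1$. Every proper divisor of $d$ now divides $e_1$, so $d$ has boundedly many divisors. Write
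$$\Phi=\alpha x^ec(z)G^d\prod_iG_i^{e_i},$$
where the $G_i$ are the moving factors with $d\nmid e_i$. Put $F=\prod G_i$. We may assume that $F$ is adapted and that the $G_i$ involve only $z,x_1,\dots,x_{r'}$.

For $p\notin S_0$, the integers $\mu_{p,i}(n)=v_p(G_i(P_n))-v_p(G_i)$ are nonnegative and have sum $\mu_p(n)$. For $n\in\mathcal N$ we have
$$A_p(n)+\sum_ie_i\mu_{p,i}(n)\equiv0\pmod d,\tag{5}$$
where $A_p(n)=v_p(\alpha)+nv_p(u^e)+\sum e_iv_p(G_i)$ is an affine function of $n$.

Choose $n_0\in\mathcal N$ minimizing $H$. Partition $\mathcal N$ into boundedly many parts according to $\gcd(n-n_0,d)$. In one part, choose $n_1$ minimizing $H$, and put
$$S=S_0\cup\{p:\mu_p(n_0)+\mu_p(n_1)>0\}.$$
Every $n$ in this part satisfies $|S|\le2r\eta+2H(n)$ and $n-n_0\in(n_1-n_0)\mathbb Z+d\mathbb Z$.

Let $p\notin S$. By (5), $d$ divides $A_p(n_0)$ and $A_p(n_1)$, and hence $A_p(n)$. As $d\nmid e_i$, (5) now excludes $\mu_p(n)=1$. Therefore $\rho_S(n)=H(n)$, and the part is sparse by Proposition 7. ∎

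### Theorem 1(b)

Assume $b\ne0$. By (a) there is an infinite good progression $n_0+q\mathbb Z$. Replacing $q$ by $qd$, we may assume that all roots of $a$ in (1) lie in $\Gamma$.

Both $\Gamma$ and $\Gamma/(\Gamma\cap k^*)$ are free abelian groups. Choose a frame that is a basis of $\Gamma$, with $\gamma$ a basis of $\Gamma\cap k^*$. Evaluation at the $P_n$ then identifies $\mathcal R$ with the ring of exponential polynomials having roots in $\Gamma$. If $b$ corresponds to $\Phi$, then (1) reads $\Phi\circ\psi=c(z)A^d$ with $A\in\mathcal R$, where
$$\psi(z,x)=(n_0+qz_0,\ \gamma_1^{n_0}z_1^q,\dots,\gamma_s^{n_0}z_s^q,\ u^{n_0}x^q).$$
This is a finite étale surjective self-map of $\operatorname{Spec}\mathcal R$.

Let $G$ be an irreducible factor of $\Phi$ whose multiplicity is not divisible by $d$. An irreducible factor $G'$ of $G\circ\psi$ has the same multiplicity in $\Phi\circ\psi$, so it divides $c$. Thus $\{G'=0\}$ has the form $Z_K\times\mathbb G_m^r$, with $Z$ defined over $k$. Its image $\{G=0\}$ has the same form, so $G$ is fixed.

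Hence every moving factor of $\Phi$ has multiplicity divisible by $d$, which gives (b). ∎

### Corollary 3

Let $K$ be finite over $k(T_1,\dots,T_l)$. Let $k'$ be an algebraic closure of $k(\xi_1,\dots,\xi_l,w_1,\dots,w_l)$, where the $\xi_i,w_i$ are indeterminates. Extend $T_i\mapsto\xi_i+w_iT$ to an embedding $\overline K\subset\overline{k'(T)}$.

On $\overline K$ we have $\mathrm d/\mathrm dT=\sum w_i\,\partial/\partial T_i$, and the $w_i$ are linearly independent over $\overline K$. Hence $\overline K\cap k'=k$.

Apply Theorem 1(b) over $K\cdot k'(T)$. Its genus depends only on the chosen presentation of $K$, and is $0$ when $K=k(T_1,\dots,T_l)$. In the notation of the last proof, each irreducible factor of $\Phi$ over $\overline K$ whose multiplicity is not divisible by $d$ is associate to an element of $k'[z]$. Normalize this element to have a coefficient $1$. Its coefficients then lie in $\overline K\cap k'=k$. So all such factors are fixed, and the required factorization holds over $K$. ∎

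## 6. Rational points on ramified covers

Let $\mathbb L$ be an extension of $K(y_1,\dots,y_N)$ of degree $d$. Let $B\in K[y]$ be the product of the irreducible polynomials that ramify in $\mathbb L$, and suppose $\deg B\le D$ with $D\ge1$. Let $V$ be the finite set of $p\in C$ whose Gauss valuation ramifies in $\mathbb L$. By purity of the branch locus, the normalization of $\mathbb A^N_K$ in $\mathbb L$ is étale over $\{B\ne0\}$.

**Proposition 8.** Suppose that this normalization has a $K$-point $Q$ above a point $P\in k^N$ with $B(P)\ne0$. Put
$$\mu_p=v_p(B(P))-v_p(B),\qquad\rho=\sum_{p\in V\ \text{or}\ \mu_p\ge2}\mu_p.$$
Then $h(B)+|V|\le d^4D^2\rho$.

*Proof.* We may assume $d\ge2$ and $P=0$.

*Reduction to one variable.* Write $y=\xi w$ with $w=(1,w_2,\dots,w_N)$. Since the cover is étale at $Q$, expansion in $K[[y]]$ embeds $\mathbb L$ in $K(w)((\xi))$. So $K(w)$ is algebraically closed in $\mathbb L$, and there is an unramified rational place above $\xi=0$.

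Extend the constants from $k(w)$ to its algebraic closure $k'$. This does not change ramification indices. No homogeneous irreducible polynomial divides $B$, so the new branch polynomial in $\xi$ is $B(\xi w)$.

For $p\in C(k)$, the new Gauss valuation extends the old one. For $p\in C(k')\setminus C(k)$, it extends the valuation attached to a homogeneous irreducible polynomial in $K[y]$. It is therefore unramified, and $v_p(B(\xi w))=\mu_p=0$. Thus $h(B)$, $V$ and $\rho$ are unchanged.

We may therefore assume that $N=1$, with coordinate $\xi$, and that $\mathbb L=K(X)$ for a smooth, projective, geometrically connected curve $X$. By Riemann–Hurwitz its genus satisfies $g_X+1\le dD$.

*A surface on which $Q^2=-\rho$.* On $C\times\mathbb P^1$, the closure $\mathcal B$ of $\{B=0\}$ meets the section $\xi=0$ above $p$ with multiplicity $\mu_p$. For each $p$ counted in $\rho$, blow up $\mu_p$ times the point above $p$ of the successive strict transforms of this section. We obtain a surface $\Sigma$ with a section $\sigma$ satisfying $\sigma^2=-\rho$.

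Near each point of $\sigma$, the branch divisor of $\mathbb L$ on $\Sigma$ is either empty or a single smooth curve transverse to $\sigma$. Indeed, if $p$ is counted in $\rho$, then $\mathcal B$ has been separated from $\sigma$ above $p$, and only the fibre component meeting $\sigma$ can occur. Otherwise the fibre is unramified, and $\mathcal B$ meets $\sigma$ there with multiplicity at most $1$.

By Abhyankar's lemma, the normalization of $\Sigma$ in $\mathbb L$ is formally given above such a point by $k[[t_1,t_2]]\subset k[[t_1^{1/e},t_2]]$, where $\sigma=\{t_2=0\}$. The closure of $Q$, again written $Q$, maps isomorphically onto $\sigma$. This forces $e=1$ at all its points. So the normalization is étale along $Q$.

Resolving its singularities gives a smooth projective surface $\pi:\mathcal S\to C$ with generic fibre $X$ and a section $Q$ satisfying $Q^2=-\rho$.

*A function of small height.* Let $m\le g_X+1$ be least with $h^0(X,mQ)=2$. Consider the exact sequence
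$$0\to\mathcal O_C\to\pi_*\mathcal O(mQ)\to\pi_*\big(\mathcal O(mQ)|_{mQ}\big)\to R^1\pi_*\mathcal O_{\mathcal S}.$$
The bundle $\pi_*(\mathcal O(mQ)|_{mQ})$ has a filtration with quotients $\mathcal O(jQ)|_Q$, for $1\le j\le m$. So it has degree $-\binom{m+1}2\rho$. By Fujita's theorem its image in the last term has degree at most $0$. Hence the line bundle $\mathcal W=\pi_*\mathcal O(mQ)/\mathcal O_C$ satisfies
$$\deg\mathcal W\ge-\tbinom{m+1}2\rho.$$

Take a nonconstant $f\in H^0(X,mQ)$. Exactly one of the $d$ embeddings $\mathbb L\to\overline K((\xi))$ gives $f$ a pole, so $f$ generates $\mathbb L$ over $K(\xi)$. Also $f$ is integral over $K[\xi^{-1}]$. Its discriminant $\Delta$ is therefore a nonzero multiple of $B$ in $K[\xi^{\pm1}]$, and $h(\Delta)\ge h(B)$.

Let $o_p$ be the order at $p$ of $f$ as a rational section of $\mathcal W$, and let $\varpi_p$ be a uniformizer. For some $a_p\in K$, the function $\varpi_p^{-o_p}(f-a_p)$ is a section of $\mathcal O(mQ)$ near $\pi^{-1}(p)$. So it is integral over the Gauss valuation ring at $p$. Its discriminant is $\varpi_p^{-d(d-1)o_p}\Delta$. This has nonnegative valuation, and positive valuation if $p\in V$.

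Summing over $p$ gives $-h(\Delta)\ge d(d-1)\deg\mathcal W+|V|$. Therefore
$$h(B)+|V|\le d(d-1)\tbinom{m+1}2\rho\le d^4D^2\rho.\qquad∎$$

## 7. Proof of Theorem 2

**Lemma 9.** Let $U$ be a smooth connected $k$-variety, and let $\mathcal X\to(U\times\mathbb G_m^r)_K$ be finite étale of degree $d$. Suppose that $\mathcal X$ has a $K$-point above $(\zeta,w)$, where $\zeta\in U(k)$ and $w\in(K^*)^r$. Then there is a connected finite étale cover $\phi:Z\to U$ over $k$ such that the map $(\xi,x)\mapsto(\phi(\xi),wx^{d!})$ lifts to a morphism $(Z\times\mathbb G_m^r)_K\to\mathcal X$.

*Proof.* Translate so that $w=1$. With base point $(\zeta,1)$, the fundamental group of $(U\times\mathbb G_m^r)_K$ is
$$\pi_1(U)\times\widehat{\mathbb Z}^r\times\operatorname{Gal}(\overline K/K).$$
The given point of the fibre is fixed by the last factor, by $d!\,\widehat{\mathbb Z}^r$, and by an open subgroup of $\pi_1(U)$. Let $Z$ be the cover corresponding to that open subgroup. ∎

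### Theorem 2(a)

We verify the hypothesis of Lemma 4. The monic irreducible factors of $\Psi$ lie in $\mathcal R[Y]$ and have bounded degree. So we may assume that $\Psi$ is irreducible, of degree $d$ in $Y$.

Let $\mathcal X$ be the normalization of $\operatorname{Spec}\mathcal R$ in the field defined by $\Psi$. Discard the sparse set of $n$ for which the discriminant of $\Psi$ vanishes at $P_n$. Each remaining solution gives a $K$-point of $\mathcal X$ above $P_n$.

Write the product of the ramified primes of $\mathcal R$ as $c(z)F$, where $c\in k[z]$ and $F$ is the product of the moving ones. This product divides the discriminant, so we may take it of bounded degree.

*Case 1: there are no moving ramified primes.*

Let $n_0$ be a remaining solution. Apply Lemma 9 with $U=\{c\ne0\}\subset\mathbb A^1\times\mathbb G_m^s$. We obtain $y\in k[Z]\otimes_kK[x^{\pm1}]$ satisfying $\Psi(z,u^{n_0}x^{d!},y)=0$.

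Let $A$ be the integral closure of $k[z_0,z_1^{\pm1},\dots,z_s^{\pm1}]$ in $k(Z)$. The ring $A\otimes_kK[x^{\pm1}]$ is an integrally closed domain, so it contains $y$. Write $y=\sum_jc_j\otimes a_jx^{e_j}$.

For each $m\in\mathbb Z$, extend evaluation at $\zeta_{n_0+d!m}$ to a homomorphism $A\to k$, and put $x=u^m$. This gives a root $\sum_jc_j(m)a_ju^{me_j}$ of $\Psi(P_{n_0+d!m},Y)$. So $n_0+d!\,\mathbb Z$ is good, and at most $d!$ such progressions are needed.

*Case 2: there is a moving ramified prime.*

Make $F$ adapted. Let $\mathcal N$ be the set of remaining solutions in one class modulo $d!$. We show that $\mathcal N$ is sparse. Choose $n_0\in\mathcal N$ minimizing $H$, and for $n\in\mathcal N$ put
$$w_n=(u_1^n,\dots,u_{r'}^n,u_{r'+1}^{n_0},\dots,u_r^{n_0}).$$
The cover is étale above $\{(\zeta_n,u_1^n,\dots,u_{r'}^n)\}\times\mathbb G_m^{r-r'}$. Since $d!$ divides $n-n_0$, Lemma 9, with $U$ a point, gives a $K$-point above $(\zeta_n,w_n)$.

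Apply Proposition 8 in the coordinates $(z,x/w_n)$, at the point $(\zeta_n,1,\dots,1)$. Up to a scalar and a monomial, the branch polynomial is $c(z)F_n$. So it has height $H(n)$, and its local multiplicities are the $\mu_p(n)$. Write $V_n$ for the set $V$ in these coordinates. We obtain a bounded $c_5\ge1$ with
$$H(n)+|V_n|\le c_5\,\rho_{V_n}(n).$$
In particular, $|V_{n_0}|\le c_5H(n_0)$.

For $p\notin S_0$, the coordinates for $n$ and for $n_0$ define the same Gauss valuation. Hence $V_n\subset S:=S_0\cup V_{n_0}$. Every $n\in\mathcal N$ therefore satisfies
$$|S|\le2r\eta+c_5H(n),\qquad \rho_S(n)\ge H(n)/c_5.$$
By Proposition 7, $\mathcal N$ is sparse. ∎

### Theorem 2(b)

Let $y_1,\dots,y_d$ be the roots of $f_n$. For $1\le e<d$ and $1\le j\le d2^d$, put
$$R_{e,j,n}(Y)=\prod_{I\subset\{1,\dots,d\},\ |I|=e}\Big(Y-\prod_{i\in I}(j-y_i)\Big).$$
Its coefficients are universal polynomials in the $b_i(n)$. So they are exponential polynomials of bounded order.

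If $f_n$ has a factor of degree $e$ over $K$, then every $R_{e,j,n}$ has a root in $K$. Conversely, suppose that $R_{e,j,n}$ has a root in $K$ for every $j$. Then one subset $I$ supplies such a root for at least $d>e$ values of $j$. By interpolation, $\prod_{i\in I}(Y-y_i)\in K[Y]$.

The set in (b) is therefore obtained from boundedly many sets as in (a) by unions and intersections. An intersection of progressions is empty or a progression. This proves (b), after enlarging $M'$. ∎

## References

[AV] F. Amoroso, E. Viada, *On the zeros of linear recurrence sequences*, Acta Arith. 147 (2011), 387–396.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BM] W. D. Brownawell, D. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. 100 (1986).

[CZ] P. Corvaja, U. Zannier, *Some cases of Vojta's conjecture on integral points over function fields*, J. Algebraic Geom. 17 (2008).

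[F] T. Fujita, *On Kähler fiber spaces over curves*, J. Math. Soc. Japan 30 (1978).

[FH] C. Fuchs, S. Heintze, *Perfect powers in polynomial power sums*, arXiv:1912.10033.

[FK] C. Fuchs, C. Karolus, *Composite polynomials in linear recurrence sequences*, arXiv:1810.12141.

[FMZ] C. Fuchs, V. Mantova, U. Zannier, *On fewnomials, integral points, and a toric version of Bertini's theorem*, J. Amer. Math. Soc. 31 (2018).

[FZ] A. Ferretti, U. Zannier, *Equations in the Hadamard ring of rational functions*, arXiv:math/0701772.

[GNSW] J. Guo, K. D. Nguyen, C.-L. Sun, J. T.-Y. Wang, *Vojta's abc conjecture for algebraic tori and applications over function fields*, arXiv:2106.15881.

[GSW] J. Guo, C.-L. Sun, J. T.-Y. Wang, *On Pisot's d-th root conjecture for function fields and related GCD estimates*, arXiv:2010.01896.

[L] A. Levin, *Greatest common divisors and Vojta's conjecture for blowups of algebraic tori*, Invent. Math. 215 (2019).

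[P] H. Pasten, *Representation of powers by polynomials over function fields and a problem of Logic*, arXiv:1107.4019.

[PW] H. Pasten, J. T.-Y. Wang, *Extensions of Büchi's higher powers problem to positive characteristic*, Int. Math. Res. Not. (2015).

[S] W. M. Schmidt, *Zeros of linear recurrence sequences*, Publ. Math. Debrecen 56 (2000).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[V] P. Vojta, *Diagonal quadratic forms and Hilbert's tenth problem*, Contemp. Math. 270 (2000).

[Z] U. Zannier, *A proof of Pisot's dth root conjecture*, Ann. of Math. 151 (2000), 375–383.
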